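\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Ol}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\pu}{{\mathbb P^1}}
\newcommand{\proj}{\mathbb P}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\cone}{NE}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We show that the smooth base of a flat contraction of a Fano manifold need not be Fano, however large the index of the total space is.\\
For conic and quadric bundles we determine exactly the least dimension of the base in which this happens, and the least dimension in which the pseudoindex drops by a given amount. For fibrations in hypersurfaces of any degree we find the optimal dimension bound under which the pseudoindex does not drop, and an asymptotically optimal bound under which the base is Fano.
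\end{abstract}
\pagestyle{plain}

\title{Fano manifolds and bases of quadric and hypersurface fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a {\sf Fano manifold}, that is, a complex projective manifold with $-K_X$ ample. Its {\sf pseudoindex} $i_X$ is the least value of $-K_X\cdot C$ on rational curves $C\subset X$, and its {\sf index} is the greatest integer dividing $K_X$ in the Picard group.\par
Inductive arguments on Fano manifolds often pass from $X$ to the base of a fibration $f\colon X\to Y$. Assuming that $Y$ is smooth, one then needs to know whether $Y$ is Fano, and whether $i_Y\ge i_X$.\par
Koll\'ar, Miyaoka and Mori proved that $Y$ is Fano if $f$ is a smooth morphism \cite[Corollary 2.9]{KMM}. Bonavero, Casagrande, Debarre and Druel proved that $i_Y\ge i_X$ if moreover the fibers are projective spaces \cite[Lemme 2.5]{BCDD}; this lemma enters the inductive step in the classification of the manifolds which are close to the Mukai bound \cite{Fu,Li}. For smooth blow-ups the comparison of the two pseudoindices was carried out by Bonavero \cite{Bo}, who found an optimal condition on the dimension of the center.\par
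Singular fibers were considered by Wi\'sniewski \cite[Section 4]{Wi}, who asked whether the base of a Fano conic bundle is Fano. He showed that this is so if $\dim X\le 4$ or if all the fibers are reduced, and he gave a counterexample in higher dimension. A conic bundle with a singular fiber has pseudoindex one, so this example leaves two questions unanswered. Can the failure occur for flat fibrations of manifolds of larger pseudoindex? In which dimension does it begin?\par
\medskip
We give a complete answer for quadric bundles, conic bundles included.

\begin{theorem}\label{quadrics}
Let $X$ be a Fano manifold, $f\colon X\to Y$ a quadric bundle of relative dimension $r\ge1$, and $\gamma$ an integer with $1\le\gamma\le i_X$. If $Y$ contains a rational curve of anticanonical degree at most $i_X-\gamma$, then $r\ge i_X$ and
$$\dim Y\ \ge\ i_X+r+\gamma(2r+1).$$
Conversely, for all integers $1\le\gamma\le i\le r$ there is such a quadric bundle with $i_X=i$ for which equality holds.
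\end{theorem}

The case $\gamma=i_X$ is the case in which $Y$ is not Fano. In particular, the base of a Fano conic bundle of dimension five is always Fano, and the first counterexamples have dimension six.\par
The method applies to all {\sf hypersurface fibrations}, by which we mean smooth divisors in a projective bundle which are flat over a smooth base (Definition \ref{hyp}). No assumption is made on the degree or on the singularities of the fibers.

\begin{theorem}\label{main}
Let $X$ be a Fano manifold and $f\colon X\to Y$ a hypersurface fibration.
\begin{itemize}
\item[\rm(a)] If $\dim Y\le 4i_X$, then $Y$ is Fano and $i_Y\ge i_X$.
\item[\rm(b)] If $\dim Y\le i_X(i_X+3)$, then $Y$ is Fano.
\end{itemize}
\end{theorem}

The following examples show that a bound on the dimension is needed for every value of the pseudoindex.

\begin{theorem}\label{examples}
Let $i\ge1$ be an integer and $t=\lceil\sqrt i\,\rceil$. For each row of the table there is a Fano manifold $X$ of Picard number three and pseudoindex $i$ with an elementary contraction $f\colon X\to Y$ which is a hypersurface fibration of degree $d$, and a rational curve $\ell\subset Y$, with the listed invariants.\par
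\medskip
\begin{center}
\begin{tabular}{c||c|c|c}
\quad $d$\quad & \quad $\dim Y$\quad & \quad $-K_Y\cdot\ell$\quad & \\
\hline\hline
$2$ & $4i+1$ & $i-1$ & {\rm(a)}\\
$t+1$ & $(i+t)(t^2+t+1)-1$ & $0$ & {\rm(b)}\\
$i+1$ & $4i^2+5i-1$ & $-i$ & {\rm(c)}\\
\hline
\end{tabular}
\end{center}
\medskip
In case {\rm(c)} the index of $X$ is also equal to $i$.
\end{theorem}

By row (a), the first bound in Theorem \ref{main} is optimal for every $i_X$. In row (b) we have $\dim Y=i^2+O(i^{3/2})$, so the second bound is asymptotically optimal; it is exactly optimal for $i_X=1$. By row (c), no lower bound on the index of $X$ forces $-K_Y$ even to be nef.\par
We do not determine the exact threshold in Theorem \ref{main} (b) for $i_X\ge2$, and we do not know whether that theorem extends to flat fibrations whose fibers are not hypersurfaces.\par
\medskip
The proof studies a rational curve $C\subset Y$ with $-K_Y\cdot C<i_X$. In section four a count of constants, as in Tsen's theorem, shows that the fibers over $C$ are singular along a large linear space. Since $X$ is smooth, $T_Y|_C$ must then have many negative summands. In section five we use the deformation lemma of section three to prove that $C$ moves in a family of dimension much larger than expected. This family is confined to a locus of large codimension, and bend and break gives the bounds. The examples are constructed in section six.

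\section{Background material}

All varieties are defined over $\mathbb C$, and $\proj(E)$ denotes the bundle of one-dimensional quotients of $E$.

\subsection{Hypersurface fibrations}

\begin{definition}\label{hyp}
Let $Y$ be a projective manifold, $E$ a vector bundle of rank $N\ge3$ on $Y$, $L$ a line bundle, and $d\ge1$ an integer. Let $F\in H^0(Y,S^dE\otimes L)$ be a section which vanishes at no point of $Y$, and assume that the divisor $X\subset\proj(E)$ defined by $F$ is smooth. We call the projection $f\colon X\to Y$ a {\sf hypersurface fibration} of degree $d$.\\
If $d=2$ we call $f$ a {\sf quadric bundle}; if moreover $N=3$, a {\sf conic bundle}.
\end{definition}

Such a morphism is flat, and its fibers $X_y$ are hypersurfaces of degree $d$ in $\proj^{N-1}$. We set
$$q:=N-d.$$
For a quadric bundle, $q$ is the relative dimension. If $\xi$ is the tautological class of $\proj(E)$, adjunction gives
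\begin{equation}\label{adj}
-K_X=-f^*K_Y+q\,\xi-f^*(\det E+L).
\end{equation}
In particular $q\ge1$ if $X$ is Fano.

\begin{lemma}\label{kleiman}
Let $f\colon X\to Y$ be a surjective morphism from a Fano manifold to a projective manifold. If $-K_Y$ is positive on every rational curve, then $Y$ is Fano.
\end{lemma}

\begin{proof}
By the Cone Theorem, $\cone(X)$ is spanned by finitely many classes of rational curves. The same is then true of $\cone(Y)=f_*\cone(X)$, and Kleiman's criterion applies.
\end{proof}

\subsection{Families of rational curves}

We use the constructions of \cite[Chapter II]{Ko}. A {\sf family of rational curves} on a projective manifold $Y$ is an irreducible component $V$ of $\textrm{RatCurves}^n(Y)$. It is {\sf unsplit} if it is proper, and $\loc(V)$ is the union of its members. If $g\colon\pu\to Y$ is the normalization of a general member of $V$, then
\begin{equation}\label{hom}
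\dim_{[g]}\Hom(\pu,Y)=\dim V+3.
\end{equation}

The next lemma is the bend and break estimate which underlies the inequality of Ionescu and Wi\'sniewski \cite{Io,Wi}.

\begin{lemma}\label{twopoints}
If $V$ is unsplit, then $\dim V\le 2\dim\loc(V)-2$.
\end{lemma}

\begin{proof}
Let $U\to V$ be the universal $\pu$-bundle. By bend and break \cite[II.5]{Ko}, only finitely many members of $V$ pass through two distinct points. Hence the evaluation $U\times_VU\to\loc(V)\times\loc(V)$ is generically finite onto its image.
\end{proof}

We also need the usual reduction to an unsplit family; compare \cite[Section 2]{CO}.

\begin{lemma}\label{unsplit}
Let $s\ge0$. If $Y$ contains a rational curve of anticanonical degree at most $s$, then it carries an unsplit family $V$ with $-K_Y\cdot V\le s$.
\end{lemma}

\begin{proof}
Among the rational curves $C$ with $-K_Y\cdot C\le s$, choose one of least degree with respect to a fixed ample divisor, and let $V$ be a family containing it. If $V$ is not proper, then $C$ is numerically equivalent to a sum of at least two rational curves. Since $s\ge0$, one of them has anticanonical degree at most $s$, against the choice of $C$.
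\end{proof}

\begin{lemma}\label{codim}
Let $V$ be a family of rational curves. Assume that, for the normalization $g$ of every member of $V$, the bundle $g^*T_Y$ has at least $k$ summands of negative degree. Then $\dim\loc(V)\le\dim Y-k$.
\end{lemma}

\begin{proof}
Let $H$ be the reduced component of $\Hom(\pu,Y)$ corresponding to $V$. As $T_\pu$ is globally generated, the image of the differential of the evaluation $H\times\pu\to Y$ at $([g],t)$ consists of values at $t$ of sections of $g^*T_Y$. For general $g$ it therefore has dimension at most $\dim Y-k$, and we conclude by generic smoothness.
\end{proof}

\section{Rational curves in a zero locus}

The standard lower bound for the dimension of $\Hom(\pu,G)$ can be improved if the curve is forced to remain in the zero locus of a section. The principle, that a map which kills all the obstructions raises the dimension estimate, goes back to Bloch's semiregularity \cite{Bl}; see also the cosections of \cite{KL}. We prove the form which we need.

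\begin{lemma}\label{obstruction}
Let $G$ be a projective manifold, $s$ a section of a vector bundle $\cW$ on $G$, and $h\colon\pu\to G$ a morphism with $H^0(\pu,h^*\cW)=0$. Then $h^*s=0$, so that the differential $ds\colon h^*T_G\to h^*\cW$ is defined, and
$$\dim_{[h]}\Hom(\pu,G)\ \ge\ \chi(h^*T_G)+\rk H^1(ds).$$
\end{lemma}

\begin{proof}
Let $A'\to A$ be a surjection of local Artin $\mathbb C$-algebras whose kernel $J$ is killed by the maximal ideal of $A'$, and let $h_A\colon\proj^1_A\to G$ be a deformation of $h$. The sheaf $h_A^*\cW$ is an iterated extension of copies of $h^*\cW$. It has therefore no nonzero sections, and $h_A^*s=0$.\par
Choose an affine cover $\{U_\alpha\}$ of $\pu$ and liftings $h_\alpha$ of $h_A|_{U_\alpha}$ to $A'$. The differences $\eta_{\alpha\beta}=h_\alpha-h_\beta$ form a cocycle with values in $h^*T_G\otimes J$, whose class is the obstruction to lifting $h_A$. Since $h_A^*s=0$, each $h_\alpha^*s$ is a section of
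$$J\cdot h_\alpha^*\cW=h^*\cW\otimes J$$
over $U_\alpha$. Writing $s$ in a local frame of $\cW$ we find
$$h_\alpha^*s-h_\beta^*s=ds(\eta_{\alpha\beta}).$$
Thus the obstruction lies in $\ker H^1(ds)\otimes J$.\par
It follows that the local ring of $\Hom(\pu,G)$ at $[h]$, whose tangent space is $H^0(h^*T_G)$, has an obstruction theory with values in $\ker H^1(ds)$. Its dimension is then at least $h^0(h^*T_G)-\dim\ker H^1(ds)$, see \cite[Section 11]{Ha}. This is the assertion.
\end{proof}

\section{Fibers over a curve of low degree}

In this section and in the next one we keep the following notation.

\begin{statement}\label{setup}
{\it $X$ is a Fano manifold and $f\colon X\to Y$ is a hypersurface fibration, with $E,L,F,N,d,q$ as in section two. The morphism $g\colon\pu\to Y$ is the normalization of a rational curve $C$ with
$$-K_Y\cdot C=i_X-\gamma,\qquad\gamma\ge1.$$
We set $k:=q+1=N-d+1$.}
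\end{statement}

Replacing $g^*E$ by $g^*E(a)$ and $g^*L$ by $g^*L(-da)$ changes neither $g^*(S^dE\otimes L)$ nor the pull-back of formula (\ref{adj}). We can thus assume that
$$g^*E=\bigoplus_{j=1}^N\Ol(w_j),\qquad 0=w_1\le\dots\le w_N,\qquad g^*L=\Ol(-e).$$
Let $x_1,\dots,x_N$ be the corresponding homogeneous coordinates on the fibers. We write $|w|=\sum w_j$, and we define the {\sf weight} of a monomial $x^\mu$ to be $w\cdot\mu=\sum w_j\mu_j$. Then
$$g^*F=\sum_{\mu}c_\mu x^\mu,\qquad c_\mu\in H^0(\pu,\Ol(w\cdot\mu-e)),$$
where $x^\mu$ runs over the monomials of degree $d$. In particular
\begin{equation}\label{weight}
c_\mu=0\quad\text{whenever}\quad w\cdot\mu<e.
\end{equation}

\begin{lemma}\label{tsen}
We have $e-|w|\ge\gamma$.
\end{lemma}

\begin{proof}
Set $\delta=e-|w|$. Let $m$ be an integer, and let $s_j\in H^0(\Ol(m-w_j))$ be sections, not all zero, which satisfy
\begin{equation}\label{solution}
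\sum_\mu c_\mu s^\mu=0\quad\text{in }H^0(\Ol(dm-e)).
\end{equation}
The image of $(s_j)\colon g^*E\to\Ol(m)$ is a line bundle of degree $m'\le m$, and it defines a lifting $\pu\to X$ of $g$. By (\ref{adj}) this lifting has anticanonical degree $i_X-\gamma+qm'+\delta$. This number is at least $i_X$, so
\begin{equation}\label{lift}
qm+\delta\ge\gamma.
\end{equation}

Assume that $\delta\le0$, and let $m\ge0$ be the greatest integer with $qm+\delta\le0$. The inequality $q(m+1)+\delta>0$ reads
$$\sum_{j=1}^N(m+1-w_j)>d(m+1)-e\ge dm-e+1.$$
The vector space $\bigoplus H^0(\Ol(m-w_j))$ is nonzero, since $w_1=0$, and its dimension is at least the left hand side. Condition (\ref{solution}) consists of $\max\{0,dm-e+1\}$ homogeneous equations on this space. Hence it has a nonzero solution, which contradicts (\ref{lift}).\par
Therefore $\delta>0$, and so $e>0$. By (\ref{weight}) the monomial $x_1^d$ does not occur in $g^*F$. Thus $(1,0,\dots,0)$ is a solution of (\ref{solution}) with $m=0$, and (\ref{lift}) gives $\delta\ge\gamma$.
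\end{proof}

For $t\in\pu$, let $\Lambda_t\simeq\proj^q$ be the linear subspace $x_{k+1}=\dots=x_N=0$ of the fiber of $\proj(E)$ over $g(t)$.

\begin{proposition}\label{singular}
In the situation of \ref{setup} the following hold.
\begin{itemize}
\item[\rm(a)] $dw_N\ge e$ and $w_N>w_k$; in particular $d\ge2$.
\item[\rm(b)] Every monomial of degree $d$ outside the ideal $(x_{k+1},\dots,x_N)^2$ has weight less than $e$.
\item[\rm(c)] For every $t$ the fiber $X_{g(t)}$ contains $\Lambda_t$ and is singular along it, and the pair $(\proj^{N-1},X_{g(t)})$ is not log canonical.
\item[\rm(d)] $q\ge i_X$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $g^*F\ne0$, some monomial has weight at least $e$. The sum $w_k+\dots+w_N$ has $d$ terms, so Lemma \ref{tsen} gives
$$dw_N\ge e>|w|\ge w_k+\dots+w_N\ge dw_k,$$
which proves (a). A monomial as in (b) has weight at most
$$(d-1)w_k+w_N\le w_k+\dots+w_N<e.$$
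The first part of (c) follows from (b) and (\ref{weight}). For the second part consider, in the chart $x_1=1$, the monomial valuation with weights $w_2,\dots,w_N$. Its log discrepancy is $|w|$, while its value on the equation of $X_{g(t)}$ is at least $e>|w|$.\\
Finally, a line in $\Lambda_t$ has anticanonical degree $q$ by (\ref{adj}), whence (d).
\end{proof}

Together with Lemma \ref{kleiman}, this already gives a criterion which does not involve the dimension. For conic bundles it contains Wi\'sniewski's criterion on reduced fibers.

\begin{corollary}\label{mild}
Let $X$ be a Fano manifold and $f\colon X\to Y$ a hypersurface fibration. Assume that, for every $y\in Y$, either the pair $(\proj^{N-1},X_y)$ is log canonical or the singular locus of $X_y$ contains no linear space of dimension $q$. Then $Y$ is Fano and $i_Y\ge i_X$.\\
In particular this holds for quadric bundles with reduced fibers.
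\end{corollary}

We now use the smoothness of $X$. Let $G\to Y$ be the Grassmann bundle of rank $k$ quotients of $E$, with universal sequence
$$0\to\cK\to E_G\to\cQ\to0.$$
The projection $g^*E\to\bigoplus_{j\le k}\Ol(w_j)$ defines a lifting $h\colon\pu\to G$ of $g$. Consider the vector bundle
$$\cW:=\big(S^dE_G\big/\,S^2\cK\cdot S^{d-2}E_G\big)\otimes L,$$
which sits in an exact sequence
\begin{equation}\label{seq}
0\to\cW':=\cK\otimes S^{d-1}\cQ\otimes L\to\cW\to\cW'':=S^d\cQ\otimes L\to0,
\end{equation}
and let $s$ be the image of $F$ in $H^0(G,\cW)$. By Proposition \ref{singular} (b), all the summands of $h^*\cW'$, $h^*\cW$ and $h^*\cW''$ have negative degree. Thus Lemma \ref{obstruction} applies to $h$ and $s$.\par
Since $X_{g(t)}$ is singular along $\Lambda_t$, the composition of $ds$ with the projection onto $h^*\cW''$ vanishes on $h^*T_{G/Y}$. It therefore induces a map
$$\theta=(\theta_\mu)\colon g^*T_Y\longrightarrow h^*\cW''=\bigoplus_\mu\Ol(w\cdot\mu-e),$$
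where now $x^\mu$ runs over the monomials of degree $d$ in $x_1,\dots,x_k$. If $E$ and $L$ are trivialized near $g(t)$, then $\theta$ sends a vector $v\in T_{g(t)}Y$ to the form $(\partial_vF)|_{\Lambda_t}$.

\begin{lemma}\label{negative}
There are distinct monomials $x^{\mu_1},\dots,x^{\mu_k}$ of degree $d$ in $x_1,\dots,x_k$ such that the map
$$(\theta_{\mu_1},\dots,\theta_{\mu_k})\colon g^*T_Y\longrightarrow\bigoplus_{j=1}^k\Ol(-b_j),\qquad b_j:=e-w\cdot\mu_j,$$
is generically surjective, and $b_j\ge e-dw_j>0$ for every $j$.\\
In particular $g^*T_Y$ has at least $k$ summands of negative degree.
\end{lemma}

\begin{proof}
Fix $t\in\pu$ and let $z\in\Lambda_t$. The differential at $z$ of the equation of $X$ in $\proj(E)$ is nonzero, because $X$ is smooth. It vanishes in the directions of the fiber, by Proposition \ref{singular} (c). So $(\partial_vF)(z)\ne0$ for some $v\in T_{g(t)}Y$. This means that the image of $\theta$ at $t$ is a space of forms with no common zero on $\Lambda_t$.\par
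Let $1\le j\le k$, and restrict these forms to the subspace $\proj^{j-1}\subset\Lambda_t$ with coordinates $x_1,\dots,x_j$. The restrictions have no common zero, so they span a space of dimension at least $j$. Equivalently, the functionals $\theta_\mu(t)$, for $x^\mu$ a monomial in $x_1,\dots,x_j$, span a space of dimension at least $j$.\par
We can thus choose, one after the other, monomials $x^{\mu_j}$ in $x_1,\dots,x_j$ such that $\theta_{\mu_1}(t),\dots,\theta_{\mu_k}(t)$ are linearly independent. Their weights satisfy $w\cdot\mu_j\le dw_j<e$, by Proposition \ref{singular} (b). The last assertion follows, because the summands of $g^*T_Y$ of nonnegative degree are mapped to zero.
\end{proof}

\section{Families of curves of low degree}

The usual estimate for the dimension of $\Hom(\pu,Y)$ at $[g]$ is
$$\chi(g^*T_Y)=\dim Y+i_X-\gamma.$$
Lemma \ref{negative} shows that the tangent space is larger than this. As the scheme may be nonreduced, a further argument is needed to show that its dimension is larger too.

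\begin{proposition}\label{excess}
In the situation of \ref{setup} we have
$$\dim_{[g]}\Hom(\pu,Y)\ \ge\ \dim Y+i_X-\gamma+\varepsilon,$$
where $\varepsilon=k(2\gamma-1)$ if $d=2$, and $\varepsilon=k\gamma$ if $d\ge3$.
\end{proposition}

\begin{proof}
Set
$$T:=h^*T_{G/Y}=h^*(\cK^\vee\otimes\cQ)=\bigoplus_{j\le k<l}\Ol(w_j-w_l).$$

{\bf Step 1}\quad\emph{Passing to the Grassmann bundle.}\par
\medskip
The fiber of $\Hom(\pu,G)\to\Hom(\pu,Y)$ over $[g]$ has tangent space $H^0(T)$ at $[h]$. Moreover $\chi(h^*T_G)=\chi(g^*T_Y)+\chi(T)$. Lemma \ref{obstruction} therefore gives
\begin{equation}\label{count}
\dim_{[g]}\Hom(\pu,Y)\ \ge\ \chi(g^*T_Y)+\rk H^1(ds)-h^1(T),
\end{equation}
and it is enough to prove that $\rk H^1(ds)-h^1(T)\ge\varepsilon$.\par
A generically surjective map of vector bundles on a curve is surjective on $H^1$. Applying this to $h^*T_G\to g^*T_Y\to\bigoplus\Ol(-b_j)$, we see that
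\begin{equation}\label{rank}
\rk\big(H^1(h^*T_G)\to H^1(h^*\cW'')\big)\ \ge\ \sum_{j=1}^k(b_j-1)\ \ge\ \sum_{j=1}^k(e-dw_j-1).
\end{equation}

\medskip
{\bf Step 2}\quad\emph{The case $d\ge3$.}\par
\medskip
Fix $j\le k$. The $d-1$ numbers $w_l-w_j$ with $l>k$ are nonnegative, and the last one is positive by Proposition \ref{singular} (a). Hence
$$\sum_{l>k}h^1(\Ol(w_j-w_l))\ \le\ \sum_{l>k}w_l-(d-1)w_j-1.$$
Summing over $j$ and using (\ref{rank}) and Lemma \ref{tsen}, we obtain
$$\rk H^1(ds)-h^1(T)\ \ge\ \sum_{j=1}^k\Big(e-w_j-\sum_{l>k}w_l\Big)\ \ge\ k(e-|w|)\ \ge\ k\gamma.$$

\medskip
{\bf Step 3}\quad\emph{The case $d=2$.}\par
\medskip
Here $k=N-1$, and $g^*F=c\,x_N^2$ by Proposition \ref{singular} (b). The coefficient $c$ vanishes nowhere, since $F$ vanishes nowhere. Up to sign, the restriction of $ds$ to $T$ is the map
$$h^*(\cK^\vee\otimes\cQ)\longrightarrow h^*(\cK\otimes\cQ\otimes L)=h^*\cW',\qquad\varphi\longmapsto2c\,x_N\otimes\varphi(x_N),$$
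which is an isomorphism.\par
As $H^0(h^*\cW'')=0$, the sequence (\ref{seq}) identifies $H^1(h^*\cW')$ with the kernel of $H^1(h^*\cW)\to H^1(h^*\cW'')$. This kernel thus has dimension $h^1(T)$ and is contained in the image of $H^1(ds)$. By (\ref{rank}) we get
$$\rk H^1(ds)-h^1(T)\ \ge\ \sum_{j=1}^k(e-2w_j-1).$$
Finally $e\le2w_N$, so for every $j\le k$
$$e-2w_j\ \ge\ 2(e-w_N-w_j)\ \ge\ 2(e-|w|)\ \ge\ 2\gamma.$$
This completes the proof.
\end{proof}

\begin{theorem}\label{bound}
Let $X$ be a Fano manifold, $f\colon X\to Y$ a hypersurface fibration of degree $d$, and $\gamma$ an integer with $1\le\gamma\le i_X$. Assume that $Y$ contains a rational curve of anticanonical degree at most $i_X-\gamma$. Then $d\ge2$, $q\ge i_X$, and
$$\dim Y\ \ge\ i_X+1+(\gamma+2)q.$$
If $d=2$, then $\dim Y\ge i_X+q+\gamma(2q+1)$.
\end{theorem}

\begin{proof}
By Lemma \ref{unsplit} there is an unsplit family $V$ on $Y$ with $-K_Y\cdot V=i_X-\gamma'$ for some $\gamma'\ge\gamma$. Every member of $V$ is as in \ref{setup}, with $\gamma'$ in place of $\gamma$. So $d\ge2$ and $q\ge i_X$ by Proposition \ref{singular}. By Lemmas \ref{negative} and \ref{codim} we have
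$$\dim\loc(V)\le\dim Y-k.$$
We apply Proposition \ref{excess} to a general member of $V$. With (\ref{hom}) and Lemma \ref{twopoints} it gives
$$\dim Y+i_X-\gamma'+\varepsilon-3\ \le\ \dim V\ \le\ 2(\dim Y-k)-2,$$
that is,
$$\dim Y\ \ge\ i_X-\gamma'-1+2k+\varepsilon.$$
Recall that $k=q+1$. In all cases $\varepsilon\ge k\gamma'$, whence $\dim Y\ge i_X+1+(\gamma'+2)q$. If $d=2$ then $\varepsilon=k(2\gamma'-1)$, whence $\dim Y\ge i_X+q+\gamma'(2q+1)$. Both expressions increase with $\gamma'$.
\end{proof}

Since $q=r$ for a quadric bundle of relative dimension $r$, this proves the first part of Theorem \ref{quadrics}.

\begin{proof}[Proof of Theorem \ref{main}]
If $Y$ is not Fano, then by Lemma \ref{kleiman} it contains a rational curve of nonpositive anticanonical degree. Theorem \ref{bound} with $\gamma=i_X$ gives
$$\dim Y\ge i_X+1+(i_X+2)i_X=i_X(i_X+3)+1,$$
which proves (b). If $\dim Y\le4i_X$, then $Y$ is Fano by (b). If we had $i_Y<i_X$, Theorem \ref{bound} with $\gamma=1$ would give $\dim Y\ge4i_X+1$. This proves (a).
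\end{proof}

\section{Fibrations whose base has a curve of low degree}

It remains to construct the examples. As in Wi\'sniewski's conic bundle \cite[Section 4]{Wi}, we place multiple fibers over a subvariety with negative normal bundle.

\begin{proposition}\label{construction}
Let $q,p,c\ge1$ and $d\ge2$ be integers, and set $a=q+d-1$. There are a Fano manifold $X$ of Picard number three and pseudoindex $\min\{q,c\}$, an elementary contraction $f\colon X\to Y$ which is a hypersurface fibration of degree $d$ and relative dimension $a-1$, and a rational curve $\ell\subset Y$, such that
$$-K_Y\cdot\ell=c-(d-1)p,\qquad\dim Y=a(dp+1)-1+c-(d-1)p.$$
Moreover $K_X$ is divisible by $\gcd(a,q,c)$.
\end{proposition}

\begin{proof}
Set $e=dp$ and $b=ae-1+c-(d-1)p$; note that $a\ge2$ and $b\ge1$. Over $\proj^b$, with hyperplane class $H$, consider the projective bundles
$$Y=\proj\big(\Ol\oplus\Ol(e)^{\oplus a}\big),\qquad P=\proj\big(\Ol^{\oplus a}\oplus\Ol(p)\big),$$
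with tautological classes $A$ and $\xi$. The direct summands give homogeneous coordinates on the fibers,
$$z\in H^0(A),\quad y_1,\dots,y_a\in H^0(A-eH),$$
$$u_1,\dots,u_a\in H^0(\xi),\quad v\in H^0(\xi-pH).$$
In $Y\times_{\proj^b}P$ let $X$ be the divisor of class $A+d\xi-eH$ defined by
$$z\,v^d+y_1u_1^d+\dots+y_au_a^d=0.$$

This equation is linear in $(z,y)$, and its coefficients have no common zero on $P$. Hence $X$ is a $\proj^{a-1}$-bundle over $P$; in particular it is smooth, connected and of Picard number three. Over each point of $Y$ the equation is a nonzero form of degree $d$ in $(u,v)$. Thus $f\colon X\to Y$ is a hypersurface fibration of relative dimension $a-1\ge1$. Its fibers are connected and $Y$ has Picard number two.\par
We have
$$-K_Y=(a+1)A+(b+1-ae)H=(a+1)A+\big(c-(d-1)p\big)H,$$
and by adjunction
$$-K_X=-K_Y+\big((a+1)\xi-pH\big)-(A+d\xi-eH)=aA+q\xi+cH.$$
This proves the last assertion. The classes $A$, $\xi$ and $H$ are globally generated, and their sum is positive on every curve, hence ample. Since $a\ge q$, it follows that $X$ is Fano with $i_X\ge\min\{q,c\}$, and $f$ is an elementary contraction.\par
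The subvariety $\{y_1=\dots=y_a=v=0\}$ is contained in $X$ and is isomorphic to $\proj^b\times\proj^{a-1}$. On it $A$ is trivial, while $H$ and $\xi$ are the hyperplane classes of the two factors. So $X$ contains rational curves of anticanonical degrees $c$ and $q$, and $i_X=\min\{q,c\}$.\par
Finally, let $\ell$ be a line in $\{y_1=\dots=y_a=0\}\simeq\proj^b\subset Y$. Then $A\cdot\ell=0$, so $-K_Y\cdot\ell=c-(d-1)p$. The dimension of $Y$ is $a+b$, as stated.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{quadrics}]
Given $1\le\gamma\le i\le r$, apply Proposition \ref{construction} with $d=2$, $q=r$, $p=\gamma$ and $c=i$. We obtain a quadric bundle of relative dimension $r$ with $i_X=i$, $-K_Y\cdot\ell=i-\gamma$ and
$$\dim Y=(r+1)(2\gamma+1)-1+i-\gamma=i+r+\gamma(2r+1).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
Apply Proposition \ref{construction} with $q=i$, and with $(d,p,c)$ equal to
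$$(2,\,1,\,i)\ \text{ in case (a)},\qquad(t+1,\,t,\,t^2)\ \text{ in case (b)},\qquad(i+1,\,2,\,i)\ \text{ in case (c)}.$$
In each case $c\ge i$, so $i_X=i$, and the formulas of the proposition give the entries of the table. In case (c) we have $a=2i$, so $K_X$ is divisible by $i$. As the index divides the pseudoindex, it is equal to $i$.
\end{proof}

\begin{remark}
In case (a) we have $-K_Y=(i+2)A+(i-1)H$. For $i\ge2$ this gives a quadric bundle between two Fano manifolds with $i_Y=i_X-1$. So the inequality $i_Y\ge i_X$ can fail even when the base is Fano.
\end{remark}

\end{document}
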